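# A short proof of robust dynamical incoherence on the 3-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodriguez Hertz, Rodriguez Hertz and Ures found a $C^1$-open set of dynamically incoherent partially hyperbolic diffeomorphisms of $\mathbb T^3$, each with an invariant center-unstable torus. We give a short proof of their theorem. The invariant splitting comes from one trigonometric identity. Incoherence holds because an invariant center leaf would contain two fixed points whose center eigenvalues have opposite signs.

## 1. Introduction

A diffeomorphism $g$ of a closed 3-manifold is *partially hyperbolic* if there is a continuous invariant splitting into line bundles $E^s_g\oplus E^c_g\oplus E^u_g$ such that, for some Riemannian metric and at every point,
$$
\|Dg|_{E^s}\|<\|Dg|_{E^c}\|<\|Dg|_{E^u}\|,\qquad \|Dg|_{E^s}\|<1<\|Dg|_{E^u}\|.
$$
It is *dynamically coherent* if there are invariant foliations tangent to $E^s_g\oplus E^c_g$ and to $E^c_g\oplus E^u_g$. As usual, foliations are continuous with $C^1$ leaves. Intersecting these two foliations gives an invariant foliation tangent to $E^c_g$ (see [2]).

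**Theorem** (Rodriguez Hertz–Rodriguez Hertz–Ures [10]). *There is a nonempty $C^1$-open set of partially hyperbolic diffeomorphisms $g$ of $\mathbb T^3$ such that*

1. *$g$ has no invariant foliation tangent to $E^c_g$, and so is not dynamically coherent;*
2. *$g$ has an invariant embedded 2-torus tangent to $E^c_g\oplus E^u_g$.*

### Previous proofs

The original proof [10], also presented in the survey [3], shears the product of an Anosov automorphism and a north–south map of the circle. It obtains $E^s$ and $E^c$ from two series solving a twisted cohomological equation, and proves their continuity by estimating the blow-up of the differentiated series. A semiconjugacy identifies the center curves, which form cusps along an attracting torus. A further argument, using the invariant manifolds of the hyperbolic attractor and repeller, shows that the cusps survive perturbation.

Hammerlindl [6] gave a more flexible construction, based on a criterion for extending a dominated splitting from the chain recurrent set. He treats higher dimensions in [7]. Hall and Hammerlindl [5] built related surface endomorphisms by gluing local cone fields. Robustly incoherent examples on other 3-manifolds appear in [1].

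### What is new

The theorem and the sheared-product form of the example are due to [10]. The contribution here is a shorter argument for each of the two main steps.

- **The splitting.** We generate the map by a flow whose rate of shear equals its speed along the circle. A single explicit quadratic form then gives the splitting on the whole manifold, by identity (4). No series, blow-up estimates or gluing are needed.
- **Robust incoherence.** We compose with a symmetry, so that the map has just two fixed points, with center eigenvalues of opposite signs. This replaces the analysis of cusps. The argument applies directly to every nearby map, and uses no semiconjugacy, unique integrability or stability theory of hyperbolic sets.

We use two general perturbation results, both also needed in [10].

**(F1)** Partial hyperbolicity is $C^1$-open, and the three bundles depend continuously on the point and on the diffeomorphism [4, §2].

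**(F2)** Let $T$ be a closed $f$-invariant $C^1$ surface with a continuous invariant transverse line field $E$. Suppose that $\|Df|_{E(z)}\|<\min(1,|Df\,w|)$ for all $z\in T$ and all unit vectors $w\in T_zT$. Then every $g$ that is $C^1$-close to $f$ has an invariant $C^1$ surface that is $C^1$-close to $T$ [8, Theorem 4.1].

## 2. The map

Let $\phi=(1+\sqrt5)/2$ and $\tau=\log\phi$. The matrix
$$
A=\begin{pmatrix}0&1\\1&-1\end{pmatrix}
$$
has orthonormal eigenvectors $e_u,e_s$ with eigenvalues $-\phi,\phi^{-1}$, and it satisfies $A^2-I=-A$. Write $x=ue_u+se_s$ for $x\in\mathbb R^2$. We work on $\mathbb T^3=(\mathbb R^2/\mathbb Z^2)\times(\mathbb R/2\pi\mathbb Z)$ with the flat metric. The last coordinate is $\theta$, and $T_a$ denotes the torus $\{\theta=a\}$.

Put
$$
W(\theta)=\bigl(1-\tfrac12\cos\theta\bigr)^2,\qquad X(\theta)=W'(\theta)=\sin\theta-\tfrac14\sin2\theta .
$$
Then $X$ is odd and is positive on $(0,\pi)$. Also
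$$
|X|\le\tfrac54,\qquad X'=\tfrac12+\cos\theta-\cos^2\theta\le\tfrac34 .
$$

Let $f$ be the time-$\tau$ map of the flow
$$
\dot u=u,\qquad \dot s=-s+W(\theta),\qquad \dot\theta=X(\theta) \tag{1}
$$
on $\mathbb R^3$, followed by the symmetry $R(u,s,\theta)=(-u,s,-\theta)$. It has the form
$$
f(x,\theta)=\bigl(Ax+v(\theta)e_s,\,-\psi(\theta)\bigr),
$$
where $v$ is $2\pi$-periodic and $\psi$ is the time-$\tau$ map of $\dot\theta=X(\theta)$. Hence $f$ descends to a real-analytic diffeomorphism of $\mathbb T^3$. On the circle, $\psi$ is an odd north–south map with source $0$ and sink $\pi$.

The line field $E^u=\mathbb R\partial_u$ is invariant and is expanded by the factor $\phi$. The plane field $P=\operatorname{span}(\partial_s,\partial_\theta)$ is also invariant. Under the flow, a vector $w=\xi\partial_s+\eta\partial_\theta\in P$ evolves by
$$
\dot\xi=-\xi+X\eta,\qquad \dot\eta=X'\eta. \tag{2}
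$$
Since $X$ vanishes at $0$ and $\pi$, in the frame $(\partial_u,\partial_s,\partial_\theta)$ we get
$$
Df=\operatorname{diag}(-\phi,\ \phi^{-1},\ -\phi^{1/2})\ \text{ on }T_0,\qquad
Df=\operatorname{diag}(-\phi,\ \phi^{-1},\ -\phi^{-3/2})\ \text{ on }T_\pi. \tag{3}
$$

Every fixed point of $f^2$ lies on $T_0$ or $T_\pi$. On each of these tori, $f^2$ is affine with linear part $A^2$, and $A^2-I\in GL(2,\mathbb Z)$. So $f^2$ has exactly two fixed points, $q\in T_0$ and $p\in T_\pi$. Since $f$ preserves each torus, it fixes both points.

## 3. Partial hyperbolicity

### An increasing quadratic form

Define an indefinite quadratic form on $P$ by
$$
Q(w)=(\eta^2-\xi^2)\cos\theta+2\xi\eta\sin\theta .
$$
It is preserved by $R$ and satisfies $|Q(w)|\le|w|^2$. By (1) and (2),
$$
\begin{aligned}
\dot Q={}&X\bigl[(\xi^2-\eta^2)\sin\theta+2\xi\eta\cos\theta\bigr]\\
&+2\bigl[X'\eta^2+\xi^2-X\xi\eta\bigr]\cos\theta
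+2\bigl[(X'-1)\xi\eta+X\eta^2\bigr]\sin\theta .
\end{aligned}
$$
Collecting terms gives
$$
\dot Q-(X'-1)Q=\bigl(X\sin\theta+(1+X')\cos\theta\bigr)|w|^2
=\bigl(1+\cos\theta-\tfrac12\cos^3\theta\bigr)|w|^2 . \tag{4}
$$
This is positive for $w\ne0$, because $|c|(1-c^2/2)<1$ for $|c|\le1$.

Let $J_t=\exp\int_0^t(X'-1)$, the integral being taken along the flow line. Then $J_\tau<1$, and (4) shows that $Q/J_t$ is strictly increasing along nonzero solutions of (2). Consider the rescaled bundle map
$$
B=J_\tau^{-1/2}\,Df|_P .
$$
It satisfies $Q(Bw)>Q(w)$ for $w\neq0$. By compactness there is $\varepsilon\in(0,1)$ such that, for all $w\in P$,
$$
Q(Bw)-Q(w)\ge\varepsilon|w|^2,\qquad Q(w)-Q(B^{-1}w)\ge\varepsilon|w|^2. \tag{5}
$$

### The splitting

The passage from (5) to a splitting is the standard quadratic-form criterion of Lewowicz [9]. We include its proof. For $z\in\mathbb T^3$ let
$$
E^s(z)=\{w\in P(z):\ Q(B^nw)\le0\text{ for all }n\ge0\}.
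$$
This set contains a unit vector, since the sets $\{w\in P(z):|w|=1,\ Q(B^nw)\le0\}$ are nonempty, compact and nested. For $w\in E^s$, the numbers $a_n=-Q(B^nw)\ge0$ satisfy $a_n-a_{n+1}\ge\varepsilon|B^nw|^2\ge\varepsilon a_n$. Therefore
$$
\varepsilon|B^nw|^2\le a_n\le(1-\varepsilon)^n|w|^2. \tag{6}
$$
Conversely, if $B^nw\to0$, then $Q(B^nw)$ increases to $0$, so $w\in E^s$.

Thus $E^s=\{w:B^nw\to0\}$ is an invariant family of linear subspaces. By (6), $Q$ is negative definite on each of them, so each is a line. The line field is continuous because it is defined by a closed condition.

The same argument for $(B^{-1},-Q)$ gives a continuous invariant line field $E^c$, uniformly exponentially contracted by $B^{-1}$, on which $Q$ is positive definite. Hence $P=E^s\oplus E^c$, and for some $N$ we have $\|B^N|_{E^s}\|<1<\|B^N|_{E^c}\|$ everywhere. At each point, $Df^N|_P$ equals $B^N$ times a scalar in $(0,1)$. So
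$$
\|Df^N|_{E^s}\|<\min\bigl(1,\|Df^N|_{E^c}\|\bigr).
$$

To compare with $E^u$, note that for nonzero $w\in P$,
$$
\tfrac12\tfrac{d}{dt}|w|^2=-\xi^2+X\xi\eta+X'\eta^2\le-\xi^2+\tfrac54|\xi\eta|+\tfrac34\eta^2<|w|^2 .
$$
The last step holds because $(5/4)^2<4\cdot2\cdot\frac14$. Thus $\|Df|_P\|<\phi=\|Df|_{E^u}\|$.

All the inequalities of partial hyperbolicity now hold for $f^N$. To get them for $f$, give each line bundle the norm $\prod_{k=0}^{N-1}|Df^kw|^{1/N}$, declare the bundles orthogonal, and approximate by a smooth metric. So $f$ is partially hyperbolic, and by (F1) so is every nearby $g$. Below we continue to use the flat metric.

Comparing the rates in (3), we find that
$$
E^c=\mathbb R\partial_\theta\ \text{ on }T_0,\qquad E^c=\mathbb R\partial_s\ \text{ and }\ E^s=\mathbb R\partial_\theta\ \text{ on }T_\pi . \tag{7}
$$
In particular, the center eigenvalue is $-\phi^{1/2}<0$ at $q$ and $\phi^{-1}>0$ at $p$.

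## 4. The invariant torus

By (3) and (F2), every $g$ near $f$ has an invariant torus $\Sigma$ that is $C^1$-close to $T_\pi$. By (7) and (F1), the angle between $\Sigma$ and $E^s_g$ is bounded below.

Suppose a vector $w$ tangent to $\Sigma$ had a nonzero $E^s_g$-component. By domination, the angle between $Dg^{-n}w$ and $E^s_g$ would tend to $0$. This is impossible, since these vectors are all tangent to $\Sigma$. Hence $\Sigma$ is tangent to $E^c_g\oplus E^u_g$, which proves part 2.

## 5. Incoherence

The plane field $\ker d\theta$ is $f$-invariant. So the set of points where $E^c\subset\ker d\theta$ is closed and invariant, and it misses $T_0$ by (7). Every backward orbit outside $T_\pi$ approaches $T_0$. Therefore $E^c$ is transverse to $\ker d\theta$ everywhere outside $T_\pi$.

Choose $\delta\in(0,\pi)$ so small that $\|Df|_{E^c}\|<1$ on
$$
K=\{|\theta-\pi|\le\delta\}.
$$
Then choose $b\in(0,\pi)$ so close to $\pi$ that $\psi^{-2}(b)>\pi-\delta$, and put
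$$
S=\{|\theta|\le b\}.
$$
The interior of $S$ contains the complement of $K$. The following statements hold for $g=f$.

- **(a)** $g^2$ has exactly two fixed points, $p_g\in\operatorname{int}K$ and $q_g\notin K$. Both are fixed by $g$. The center eigenvalue of $g$ is positive at $p_g$ and negative at $q_g$.
- **(b)** $g(K)\subset\operatorname{int}K$, and $\|Dg|_{E^c_g}\|<1$ on $K$.
- **(c)** $E^c_g$ is transverse to $\ker d\theta$ on $S$.
- **(d)** $g^{-2}(S)\subset\operatorname{int}S$, and $g^{-2}(T_b)\subset\{\pi-\delta<\theta<b\}$.

They also hold for every $g$ that is $C^1$-close to $f$. For (b)–(d), this follows from compactness and (F1). For (a), the points $p$ and $q$ are hyperbolic by (3). They therefore continue to fixed points of $g$, each of which is locally the only fixed point of $g^2$. By compactness no other fixed points of $g^2$ appear, and by (F1) the signs persist.

Suppose that such a $g$ has an invariant foliation tangent to $E^c_g$, and let $L$ be the leaf through $q_g$. Then $g(L)=L$. Like every leaf of a foliation of a closed manifold, $L$ is complete for arclength. We show that $p_g\in L$.

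Let $\Gamma$ be the component of $L\cap S$, in the leaf topology, that contains $q_g$. By (c), $\theta$ is monotone along $\Gamma$ with speed bounded below. So $\Gamma$ is a compact arc from $T_{-b}$ to $T_b$. Let $y$ be its endpoint on $T_b$.

By (d), $g^{-2}(\Gamma)$ is an arc in $L\cap S$ through $q_g$, so it lies in $\Gamma$. Let $I$ be the subarc of $\Gamma$ from $g^{-2}(y)$ to $y$. By (d) and the monotonicity of $\theta$, we have $I\subset K$.

The arc $g^{2n}(I)\subset L$ joins $g^{2n-2}(y)$ to $g^{2n}(y)$. By (b), these arcs stay in $K$ and their lengths decay geometrically. Hence $g^{2n}(y)$ converges in $L$. The limit lies in $K$ and is fixed by $g^2$, so by (a) it is $p_g$.

Thus $g|_L$ is a diffeomorphism of a connected one-dimensional manifold that reverses orientation at $q_g$ and preserves it at $p_g$. This is impossible. Part 1 follows, and the theorem is proved. $\blacksquare$
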